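\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Yamada-Watanabe theorem]
{A short proof of the multidimensional\\ Yamada-Watanabe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multidimensional Yamada-Watanabe theorem of Graczyk and Ma{\l}ecki, with a
general Borel modulus, is derived from one application of It\^o's formula for
$\mathcal C^2$ functions. The proof uses neither local times nor the
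Yamada-Watanabe approximating sequence. The same argument gives the spectral
matrix version of the theorem, without its positivity hypothesis, and the
non-negativity of squared Bessel particle systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this note we give a short and elementary proof of the multidimensional
Yamada-Watanabe theorem of Graczyk and Ma{\l}ecki \cite[Theorem 2]{GM13}. That
theorem asserts pathwise uniqueness for a system of stochastic differential
equations (SDEs) whose non-Lipschitz coefficients satisfy
$|\sigma(x)-\sigma(y)|^2\le\rho(|x-y|)$ with $\int_{0^+}du/\rho(u)=\infty$. The
function $\rho$ is only assumed to be Borel.

Section \ref{sec:yamada} contains the whole proof. Its idea is the following.
If the difference of two solutions is, in the mean, larger than its drift can
explain, then It\^o's formula shows that its expected occupation measure
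dominates a multiple of Lebesgue measure near $0$. This is impossible, because
$1/\rho$ is integrable for the first measure and not for the second.

Two methods are in use for results of this kind. Yamada and Watanabe
\cite{YW71} construct a sequence of smooth approximations of $|x|$ fitted to
$\rho$, which requires some regularity of $\rho$. Le Gall \cite{LG83}, whose
method is followed in \cite{GM13}, allows any Borel $\rho$, but relies on the
theory of semimartingale local times. We take one ingredient from each method
and need neither the construction nor the theory. Remarks \ref{rem:YW} and
\ref{rem:LG} make the comparison precise.

The remaining sections show that the same argument also serves the consequences
drawn in \cite{GM13}. In Section \ref{sec:matrix} we prove the spectral matrix
Yamada-Watanabe theorem \cite[Theorem 6]{GM13}, with one hypothesis removed.
In Section \ref{sec:appli} we obtain

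(i) the existence of strong solutions for a general Borel modulus;

(ii) the non-negativity of squared Bessel and $\beta$-Wishart particle systems,
which is the other point where \cite{GM13} uses local times.

\section{The multidimensional Yamada-Watanabe theorem}\label{sec:yamada}

All filtrations satisfy the usual conditions, and $\|\cdot\|$ is the Euclidean
norm. We call a Borel function $\rho:(0,\infty)\to(0,\infty)$
\emph{admissible} if
\[
  \int_0^\eps\frac{du}{\rho(u)}=\infty\qquad\text{for every }\eps>0 .
\]
The classical criterion \cite[Theorem 1]{YW71} concerns increasing $\rho$. As
recalled in \cite{LV25}, it already covers diagonal systems such as
\eqref{eq:Y} below. An extension to McKean-Vlasov equations, with continuous
increasing moduli, is given in \cite{KMP}. For singular particle systems see
\cite{GM14,M26}. None of these results is used in our proof.

\begin{theorem}[Graczyk, Ma{\l}ecki]\label{thm:main}
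Let $b_i:\R^p\to\R$ and $c_{jk},d_j:\R^{p+r}\to\R$, where $1\le i\le p$,
$1\le j\le r$, $1\le k\le q$, be bounded and Lipschitz with constant $A$. Let
$\sigma_i:\R\to\R$ be bounded Borel functions with
\[
  |\sigma_i(x)-\sigma_i(y)|^2\le\rho_i(|x-y|),\qquad x\ne y,
\]
for some admissible $\rho_i$. Then the system
\begin{align}
  dY_i&=\sigma_i(Y_i)\,dB_i+b_i(Y)\,dt, & i&=1,\ldots,p,\label{eq:Y}\\
  dZ_j&=\sum_{k=1}^q c_{jk}(Y,Z)\,dB_{p+k}+d_j(Y,Z)\,dt,
      & j&=1,\ldots,r,\label{eq:Z}
\end{align}
driven by independent Brownian motions $B_1,\ldots,B_{p+q}$, has the pathwise
uniqueness property.
\end{theorem}

The statement in \cite{GM13} is the case where $c_{jk}$ does not depend on $j$.
The theorem follows from a one-dimensional estimate.

\begin{lemma}\label{lem:key}
Let $D_t=D_0+\int_0^t a_s\,dB_s+\int_0^t v_s\,ds$, where $D_0\le0$, $B$ is a
Brownian motion and $a,v$ are bounded progressively measurable processes.
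Suppose that $a_s^2\le\rho(D_s)$ whenever $D_s>0$, with $\rho$ admissible. Then
\begin{equation}\label{eq:key}
  \ex D_t^+\le\ex\int_0^t\ind_{\{D_s>0\}}\,v_s^+\,ds,\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Both sides of \eqref{eq:key} are finite. Call the right-hand side $V$
and suppose that $\ex D_t^+=V+2\eps$ with $\eps>0$.

Take any continuous $f\ge0$ with compact support in $(0,\eps)$. Put $m=\int f$
and $F(x)=\int_0^x\int_0^y f(u)\,du\,dy$. Then
\[
  F(D_0)=0,\qquad F(x)\ge m(x^+-\eps),\qquad
  0\le F'\le m\ind_{(0,\infty)},\qquad F''=f .
\]
Since $F'(D)a$ is bounded, It\^o's formula gives
\[
  m(V+\eps)\le\ex F(D_t)\le mV+\frac12\,\ex\int_0^t f(D_s)\,a_s^2\,ds ,
\]
and therefore
\begin{equation}\label{eq:measures}
  2\eps\int_0^\eps f(u)\,du\le\ex\int_0^t f(D_s)\,a_s^2\,ds .
\end{equation}
Each side of \eqref{eq:measures} is the integral of $f$ against a finite Borel
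measure on $(0,\eps)$. Hence the first measure is at most the second: on open
sets by monotone convergence, and then on Borel sets by outer regularity. So
\eqref{eq:measures} holds for every Borel $f\ge0$ vanishing outside $(0,\eps)$.
For $f=1/\rho$ on $(0,\eps)$ the left-hand side is infinite and the right-hand
side is at most $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider solutions $(Y,Z)$ and $(\tilde Y,\tilde Z)$ with a common driving
Brownian motion and a common initial value. As the coefficients are bounded,
the functions
\[
  \varphi(t)=\sum_{i=1}^p\ex|Y_i(t)-\tilde Y_i(t)|,\qquad
  \psi(t)=\ex\|Z(t)-\tilde Z(t)\|^2
\]
are locally bounded. Apply Lemma \ref{lem:key} to $Y_i-\tilde Y_i$ and to
$\tilde Y_i-Y_i$, and add the results:
\[
  \ex|Y_i(t)-\tilde Y_i(t)|\le\ex\int_0^t|b_i(Y(s))-b_i(\tilde Y(s))|\,ds
  \le A\int_0^t\varphi(s)\,ds .
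\]
Summing over $i$ and using Gronwall's lemma, we get $\varphi=0$. By continuity
of paths, $Y$ and $\tilde Y$ are indistinguishable. Now \eqref{eq:Z}, the It\^o
isometry and the Cauchy-Schwarz inequality give
$\psi(t)\le2r(q+t)A^2\int_0^t\psi(s)\,ds$. Thus $\psi=0$, and $Z$ and
$\tilde Z$ are indistinguishable too.
\end{proof}

\begin{remark}\label{rem:YW}
Applying It\^o's formula to a second primitive $F$ is the idea of Yamada and
Watanabe \cite{YW71}. They choose levels $u_n\downarrow0$ with
$\int_{u_n}^{u_{n-1}}du/\rho(u)=n$, then continuous probability densities
$f_n\le2/(n\rho)$ on $(u_n,u_{n-1})$, and let $n\to\infty$. In Lemma
\ref{lem:key} the modulus enters only after It\^o's formula has been used.
There is a single interval, and nothing has to be fitted to $\rho$.

This order of steps is also what gives the full statement. For Borel $\rho$ the
densities $f_n$ need not exist. For example, let $\rho(u)=u$ for irrational $u$
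and $\rho(k/l)=k$ for fractions in lowest terms. This function is admissible
and unbounded on every interval, so a continuous $f$ with $0\le f\le C/\rho$ is
zero. To reach Theorem \ref{thm:main}, the classical construction needs a
further step, such as a regularization of $\rho$ or an extension of It\^o's
formula beyond $\mathcal C^2$.
\end{remark}

\begin{remark}\label{rem:LG}
Integrating $1/\rho$ against the occupation measure is the idea of Le Gall
\cite{LG83}; see also \cite[Ch.~IX, \S3]{RY99}. In his language,
\eqref{eq:measures} says that $\ex L_t^u(D)\ge2\eps$ for almost all
$u\in(0,\eps)$. His argument, and that of \cite{GM13}, passes through the
identity $L^0(D)=0$. It uses Tanaka's formula, the occupation times formula and
a version of $L^u_t$ that is right-continuous in $u$. The last of these rests
on the Burkholder-Davis-Gundy inequalities and Kolmogorov's criterion
\cite[Ch.~VI, \S1]{RY99}. We bound the measure directly, so we never need to
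know that it has a density.
\end{remark}

\section{Eigenvalue and eigenvector processes}\label{sec:matrix}

Let $g,h,b:\R\to\R$ and $\beta>0$, and write
$G(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x)$. We consider the following system for
$\Lambda=(\la_1,\ldots,\la_p)$ and a $p\times p$ matrix $H$:
\begin{align}
  d\la_i&=2g(\la_i)h(\la_i)\,d\nu_i
   +\beta\Big(b(\la_i)+\sum_{k\ne i}\frac{G(\la_i,\la_k)}{\la_i-\la_k}\Big)dt,
   \label{eq:lambda}\\
  dH_{ij}&=\sum_{k\ne j}H_{ik}\frac{\sqrt{G(\la_j,\la_k)}}{\la_j-\la_k}\,dW_{kj}
   -\frac12H_{ij}\sum_{k\ne j}\frac{G(\la_j,\la_k)}{(\la_j-\la_k)^2}\,dt .
   \label{eq:H}
\end{align}
Here $\la_1(0)<\ldots<\la_p(0)$, the Brownian motions $\nu_i$ and $W_{kj}$,
$k<j$, are independent, and $W_{jk}=W_{kj}$. For $\beta=1$ these are the
equations found in \cite[Theorem 3]{GM13} for the eigenvalues and eigenvectors
of a symmetric matrix process with
\[
  dX=g(X)\,dB\,h(X)+h(X)\,dB^T g(X)+b(X)\,dt,
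\]
where $B$ is a Brownian matrix. Put
\[
  K_n=\{x\in[-n,n]^p:\ x_{i+1}-x_i\ge1/n\text{ for }i<p\},\qquad
  \tau_n=\inf\{t:\Lambda(t)\notin K_n\}.
\]
Solutions are considered before $\tau=\lim_n\tau_n$. This is the first
collision time, or the explosion time if that comes earlier.

\begin{theorem}\label{thm:spectral}
Let $G$ and $b$ be locally Lipschitz, and let
\[
  |g(x)h(x)-g(y)h(y)|^2\le\rho(|x-y|),\qquad x\ne y,
\]
with $\rho$ admissible. Then the system \eqref{eq:lambda}--\eqref{eq:H} has the
pathwise uniqueness property on $[0,\tau)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 6]{GM13} it is also assumed that $G(x,y)>0$ for $x\ne y$,
which makes $\sqrt G$ locally Lipschitz off the diagonal. We avoid this by the
standard computation showing that the stochastic exponential of a
skew-symmetric martingale is orthogonal (cf.\ \cite[\S4.3]{AGZ}).
\end{remark}

\begin{proof}
Take solutions $(\Lambda,H)$ and $(\tilde\Lambda,\tilde H)$ with the same
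Brownian motions and initial values, and let $T=\tau_n\wedge\tilde\tau_n$. On
$K_n$ the drift in \eqref{eq:lambda} is bounded and Lipschitz. The diffusion
coefficients are bounded there, because $2g^2(x)h^2(x)=G(x,x)$. So Lemma
\ref{lem:key} applies, with modulus $4\rho$, to the processes
$\pm(\la_i-\tilde\la_i)(t\wedge T)$. As in the proof of Theorem \ref{thm:main},
Gronwall's lemma gives $\Lambda=\tilde\Lambda$ up to time $T$. Letting
$n\to\infty$, we get $\Lambda=\tilde\Lambda$ on $[0,\tau\wedge\tilde\tau)$. If
$\tau<\tilde\tau$, then on $[0,\tau)$ the process $\Lambda$ stays in the
compact set $\tilde\Lambda([0,\tau])$, hence in some $K_n$, which contradicts
the definition of $\tau$. By symmetry, $\tau=\tilde\tau$.

On $[0,\tau)$ define a skew-symmetric local martingale $S$ by $S(0)=0$,
$S_{jj}=0$ and
\[
  dS_{kj}=\frac{\sqrt{G(\la_j,\la_k)}}{\la_j-\la_k}\,dW_{kj},\qquad k\ne j .
\]
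Then $dS\,dS^T=Q\,dt$, where $Q$ is diagonal with
$Q_{jj}=\sum_{k\ne j}G(\la_j,\la_k)/(\la_j-\la_k)^2$, and \eqref{eq:H} reads
$dH=H\,dS-\frac12HQ\,dt$. The difference $R=H-\tilde H$ solves the same linear
equation, so
\[
  d(RR^T)=R\,\big(dS+dS^T-Q\,dt+dS\,dS^T\big)\,R^T=0 .
\]
Since $R(0)=0$, we obtain $RR^T=0$, that is, $H=\tilde H$.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Strong solutions}
The functions $\sigma_i$ in Theorem \ref{thm:main} are not assumed to be
continuous, so the existence of solutions needs a short argument.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the system
\eqref{eq:Y}--\eqref{eq:Z} has a unique strong solution for every starting
point.
\end{corollary}

\begin{proof}
Fix $i$ and $\eta>0$. The set $E=\{u\in(0,1):\rho_i(u)\le\eta^2\}$ has positive
Lebesgue measure, since otherwise $\int_0^1du/\rho_i(u)\le\eta^{-2}$. By the
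theorem of Steinhaus \cite{St20}, the difference set $E-E$ contains a
neighbourhood of $0$. For $u,w\in E$ and $x\in\R$,
\[
  |\sigma_i(x+u-w)-\sigma_i(x)|
  \le|\sigma_i(x+u-w)-\sigma_i(x+u)|+|\sigma_i(x+u)-\sigma_i(x)|\le2\eta .
\]
Thus $\sigma_i$ is uniformly continuous. An SDE with bounded continuous
coefficients has a weak solution, and weak existence together with pathwise
uniqueness gives a unique strong solution
\cite[Ch.~IV, Theorems 2.2 and 1.1]{IW}.
\end{proof}

\subsection{Squared Bessel and $\beta$-Wishart particle systems}
For $g(x)=\sqrt{|x|}$, $h=1$ and $b=\alpha\in\R$, the system \eqref{eq:lambda}
becomes
\begin{equation}\label{eq:wishart}
  d\la_i=2\sqrt{|\la_i|}\,d\nu_i
  +\beta\Big(\alpha+\sum_{k\ne i}\frac{|\la_i|+|\la_k|}{\la_i-\la_k}\Big)dt ,
\end{equation}
and Theorem \ref{thm:spectral} applies with $\rho(u)=u$. To remove the absolute
values one must know that $\la_1$ stays non-negative. In
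\cite[Theorem 7 and Proposition 1]{GM13} this is shown by local times when
$\alpha>p-1$ and by a separate argument when $\alpha=p-1$. Lemma \ref{lem:key}
covers both cases at once.

\begin{proposition}
Let $\beta>0$ and $\alpha\ge p-1$. Every solution of \eqref{eq:wishart} with
$0\le\la_1(0)<\ldots<\la_p(0)$ satisfies $\la_1\ge0$ on $[0,\tau)$ almost
surely.
\end{proposition}

\begin{proof}
The process $D_t=-\la_1(t\wedge\tau_n)$ satisfies the hypotheses of Lemma
\ref{lem:key} with $\rho(u)=4u$. For $k>1$ we have
$|\la_1|+|\la_k|\le(\la_k-\la_1)+2|\la_1|$, and $\la_k-\la_1\ge1/n$ before
$\tau_n$. Hence the drift $v$ of $D$ satisfies
\[
  v_s\le\beta\big(p-1-\alpha+2n(p-1)|D_s|\big)\le2\beta n(p-1)|D_s|,
  \qquad s<\tau_n,
\]
and it vanishes afterwards. By \eqref{eq:key},
$\ex D_t^+\le2\beta n(p-1)\int_0^t\ex D_s^+\,ds$. Gronwall's lemma and
continuity of paths give $D\le0$, and it remains to let $n\to\infty$.
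\end{proof}

\begin{remark}
The absence of collisions for $\beta\ge1$ is a separate result, proved in
\cite[Corollary 1]{GM13}. We neither use nor reprove it.
\end{remark}

\end{document}
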